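\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The quantum and private capacities of every bosonic Gaussian channel to within a constant number of bits per mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum, private, two-way quantum and secret-key capacities of an arbitrary multimode bosonic Gaussian channel with a quadratic energy constraint are determined to within $2.32$ bits per input mode. The gap depends neither on the channel nor on the energy, and no degradability, phase symmetry or decomposition into single modes is assumed. The upper and lower bounds are both functions of one matrix, the covariance of the purifying reference conditioned on the environment. The lower bound is a single-letter Gaussian rate. Hence entanglement across channel uses, non-Gaussian inputs and free public communication together add only a bounded rate per mode. Without an energy constraint the bounds are in closed form and differ by less than $1.9$ bits per mode, and in the low-noise limit the capacities are obtained with a vanishing gap. Furthermore, the entanglement of every Gaussian state is shown to be reversible up to $2.32$ ebits per mode.
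\end{abstract}

\section{Introduction}
The multimode bosonic Gaussian channel is the quantum counterpart of the MIMO channel. It describes any combination of loss, amplification, squeezing, crosstalk and thermal noise. Finding the rate at which it carries quantum information has been an open problem since the work of Holevo and Werner~\cite{HW}. Exact answers are known in special cases, notably the pure-loss channel and the quantum-limited amplifier~\cite{WPG,WQ,PLOB}. For single-mode phase-insensitive channels with thermal noise, close upper and lower bounds were derived in~\cite{PLOB,SWAT,RMG,NAJ,FKG}.

The multimode problem does not reduce to these cases. A Gaussian channel need not split into single-mode channels~\cite{Wolf}, and two Gaussian channels of zero quantum capacity can have positive capacity when used together~\cite{SSY}. For general quantum channels, nonadditivity and the excess of the private over the quantum capacity can both grow as the logarithm of the dimension~\cite{SS,LLSS}. The effective dimension of a mode grows with its energy, so unbounded effects of this kind have to be ruled out. The general bounds of~\cite{HW,PLOB} do not do so under an energy constraint (see Example~\ref{ex1}). The recent multimode study~\cite{PJ} concerns classical messages.

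In this paper we determine four capacities of every Gaussian channel to within a constant per input mode. We know of no earlier constant-gap result for general multimode channels, with or without an energy constraint. For the single-mode channels mentioned above, the specialized bounds remain tighter.

The method comes from the classical interference channel. Following the scalar result of~\cite{ETW}, Karmakar and Varanasi~\cite{KV} give each private message a covariance proportional to $(I+\rho H^\dagger H)^{-1}$, where $H$ is the cross link. This is the covariance of a white input conditioned on the signal at the unintended receiver. The same matrix appears in their outer bounds, which makes the gap independent of the channel. Here the environment is the unintended receiver, and the symplectic eigenvalues of the conditional covariance determine both the scheme and the converse.

The closest quantum results concern Gaussian states. These symplectic eigenvalues define the steering measure of~\cite{KLRA}, which is related there to a key rate for two-mode states. The duality of Schur complements that we use is from~\cite{LHAW}. In~\cite{LKAW} the entanglement of formation of extendible Gaussian states is bounded by a constant per mode. Bounding entanglement through a measurement on the purifying system is a standard idea~\cite{KW}. Our converse rests on the choice of this measurement.

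Section~\ref{sec_model} gives the channel model and the coding theorems that we use. Conditional covariance matrices are studied in Section~\ref{sec_cond}, and the upper and lower bounds are derived in Section~\ref{sec_approx}. In Section~\ref{sec_main} we combine them and evaluate them in closed form. Sections~\ref{sec_free} and~\ref{sec_states} treat channels with no energy constraint and Gaussian states.

{\bf Notation:} The determinant of $A$ is $|A|$, and $A\succeq B$ means that $A-B$ is positive semidefinite. If the blocks of $W$ are indexed by systems, $W_B$ is the diagonal block of $B$ and $W/B$ is the Schur complement of that block. We put $\Omega=\bigoplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $Z=\bigoplus\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, with sizes given by the context. For real $A\succeq0$, the eigenvalues of $i\Omega A$ are $\pm a_j$ with $a_j\geq0$, and the $a_j$ are the symplectic eigenvalues of $A$. Rates are in nats unless bits are specified, and $\ln^+x=\max\{\ln x,0\}$. Finally,
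\[
g(x)=(x+1)\ln(x+1)-x\ln x,\quad h(\nu)=g\big(\tfrac{\nu-1}{2}\big).
\]

\section{Channel Model and Preliminaries}
\label{sec_model}
The quadratures $r=(q_1,p_1,\dots,q_n,p_n)^T$ of $n$ modes satisfy $[r_j,r_k]=2i\Omega_{jk}$. The symmetrized covariance matrix $V$ of a state satisfies $V\pm i\Omega\succeq0$, and the vacuum has $V=I$. We write $\tau_V$ for the zero-mean Gaussian state with covariance $V$.

The following standard facts can be found in~\cite{Ser}. A symplectic change of coordinates, which is a Gaussian unitary, brings any positive definite matrix to its Williamson form $\bigoplus_j\nu_jI_2$, where the $\nu_j$ are its symplectic eigenvalues. The entropy of $\tau_V$ is $H(\tau_V)=\sum_jh(\nu_j)$, and no state with covariance $V$ has a larger entropy. Measuring commuting quadratures of some modes of a Gaussian state leaves the other modes in a Gaussian state, whose mean and covariance are given by the classical linear regression formulas. For heterodyne detection the same holds after $I$ is added to the measured block.

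An $(n,m)$ Gaussian channel $\mathcal N$ maps an $n$-mode system $A$ to an $m$-mode system $B$. It acts on means and covariances as
\[
\bar r\mapsto X\bar r,\qquad V\mapsto XVX^T+Y,
\]
where $Y+i\Omega-iX\Omega X^T\succeq0$. It can be realized by adding finitely many vacuum modes, applying a Gaussian unitary and discarding an environment $E$~\cite{CEGH}. The inputs are subject to the constraint
\begin{equation}
\label{eq_energy}
\langle r^TGr\rangle\leq\mathcal E,
\end{equation}
averaged over the channel uses, where $G\succ0$ and $\mathcal E$ exceeds the ground-state energy. The covariance of any state satisfying \eqref{eq_energy} lies in
\[
\mathcal V=\{V: V+i\Omega\succeq0,\ \tr(GV)\leq\mathcal E\}.
\]

Let $Q$ and $P$ be the quantum and private capacities. Let $Q_2$ and $P_2$ be the corresponding capacities with free two-way public communication, so that $P_2$ is the secret-key capacity. Throughout, $C$ denotes any one of the four, and $Q\leq C\leq P_2$~\cite{WQ,DSW}.

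For an input $\rho$ with a purifying reference $R$, let $\omega_{RB}$ be the joint state of the reference and the output. The coherent information is $I_c(\rho)=-H(R|B)_\omega$. We use three known results.
\begin{enumerate}
\item[(F1)] $Q\geq I_c(\rho)$ for every $\rho$ satisfying \eqref{eq_energy}~\cite{WQ}.
\item[(F2)] $P_2$ is at most the supremum of the squashed entanglement $E_{sq}(\omega_{RB})$ over such $\rho$~\cite{TGW,DSW}. If $H(B)<\infty$ and $\omega_{RB}=\int p(w)\psi^w_{RB}\,dw$ with each $\psi^w$ pure, then $E_{sq}(\omega_{RB})\leq\int p(w)H(\psi_B^w)\,dw$~\cite{CW,Sh}.
\item[(F3)] With no energy constraint, $P_2\leq\liminf_{\nu\to\infty}E_R(\omega^\nu_{RB})$, where $\omega^\nu$ arises from $\rho=\tau_{\nu I}$ and $E_R(\omega)$ is the infimum of $D(\omega\|\sigma)$ over separable $\sigma$~\cite{PLOB,Wconv}.
\end{enumerate}
The coding theorems in (F1) and (F2) require a Hamiltonian with a finite partition function at all temperatures, and an output entropy that is bounded under the constraint. Both hold here, since $G\succ0$ and $\mathcal N$ keeps second moments bounded.

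\subsection{Conditional Covariance Matrices}
\label{sec_cond}
In this subsection we relate the conditional entropy of a Gaussian state to two Schur complements. The result is used in all the later bounds.

\begin{thm}
\label{thm_cond}
Let $W$ be the covariance of a pure Gaussian state of $RBE$, where $R$ has $n$ modes. For $|\lambda|<1$ put
\begin{gather*}
K=W_{RE}/E,\qquad S=W_{RB}/B,\\
S_\lambda=(W_{RB}+i\lambda\Omega)/B.
\end{gather*}
Then
\begin{gather}
K=\Omega^TS^{-1}\Omega,\label{eq_dual}\\
S_\lambda\succeq(1-|\lambda|)S,\qquad S_\lambda+S_{-\lambda}\preceq2S,\label{eq_order}\\
H(R|B)=\frac14\int_{-1}^1\ln\Big|\frac e2S_\lambda\Big|\,d\lambda\leq\frac12\ln\Big|\frac e2S\Big|.\label{eq_cond}
\end{gather}
\end{thm}
\begin{IEEEproof}
Identity \eqref{eq_dual} is known~\cite{LHAW}, and we recall its proof. Purity gives $W^{-1}=\Omega^TW\Omega$. By block inversion, $K^{-1}$ is the $R$ block of $(W_{RE})^{-1}=W^{-1}/B$. This block equals
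\[
(W^{-1})_{RB}/B=(\Omega^TW_{RB}\Omega)/B=\Omega^TS\Omega.
\]

Next, $W_{RB}+i\lambda\Omega\succeq(1-|\lambda|)W_{RB}\succ0$, because $W_{RB}\pm i\Omega\succeq0$. The Schur complement is monotone, homogeneous and concave on positive definite matrices. This gives \eqref{eq_order}.

Direct integration shows that
\begin{equation}
\label{eq_h}
h(\nu)=\frac14\int_{-1}^1\ln\frac{e^2(\nu^2-\lambda^2)}4\,d\lambda.
\end{equation}
The Williamson form gives $|V+i\lambda\Omega|=\prod_j(\nu_j^2-\lambda^2)$, so
\begin{equation}
\label{eq_entropy}
H(\tau_V)=\frac14\int_{-1}^1\ln\Big|\frac e2(V+i\lambda\Omega)\Big|\,d\lambda.
\end{equation}
Subtracting this expression for $B$ from that for $RB$ gives the equality in \eqref{eq_cond}. Concavity of the log-determinant and \eqref{eq_order} give $\ln|S_\lambda|+\ln|S_{-\lambda}|\leq2\ln|S|$, which proves the inequality.
\end{IEEEproof}

\begin{rem}
\label{rem_normal}
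Every Gaussian state has a Gaussian purification, so \eqref{eq_order} and \eqref{eq_cond} hold for every Gaussian state of $RB$. By \eqref{eq_entropy}, $H(\tau_V)$ is increasing in $V$. By \eqref{eq_dual}, one Gaussian unitary on $R$ brings both $K$ and $S$ to Williamson form:
\begin{equation}
\label{eq_normal}
K=\bigoplus_{j=1}^n\kappa_jI_2,\qquad S=\bigoplus_{j=1}^n\kappa_j^{-1}I_2.
\end{equation}
\end{rem}

\subsection{Approximate capacity}
\label{sec_approx}
Fix an input covariance $V=TDT^T$, with $T$ symplectic and $D$ in Williamson form. Purify $\tau_V$ by an $n$-mode reference with covariance $D$ and cross-covariance $\Lambda T^T$ with $A$, where $\Lambda=(D^2-I)^{1/2}Z$. After the channel, $RBE$ is in a pure Gaussian state with
\begin{equation}
\label{eq_S}
S=D-\Lambda T^TX^T(XVX^T+Y)^{-1}XT\Lambda.
\end{equation}
With $\kappa_j$ as in \eqref{eq_normal}, define
\begin{equation}
\label{eq_LU}
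L(V)=\sum_{j=1}^n\ln^+\frac{2\kappa_j}e,\qquad U(V)=\sum_{j=1}^ng(\kappa_j).
\end{equation}
The upper bound comes first. It has to cover non-Gaussian inputs.

\begin{lemma}
\label{lem_upper}
For every $V$ there is a Gaussian channel $\mathcal M_V$ from $A$ to $B$ such that
\begin{equation}
\label{eq_MV}
H(\mathcal M_V(\tau_V))\leq U(V),
\end{equation}
and such that every input $\rho$ with finite second moments satisfies
\begin{equation}
\label{eq_sq}
E_{sq}(\omega_{RB})\leq H(\mathcal M_V(\rho)).
\end{equation}
Consequently, $P_2\leq\sup_{V\in\mathcal V}U(V)$.
\end{lemma}
\begin{IEEEproof}
We construct a measurement on the environment that estimates $r_R$ with error covariance $2K+I$. Take the input $\tau_V$ and use the coordinates \eqref{eq_normal}.

Let $Mr_E$ be the linear regression of $r_R$ on $r_E$, and put $\Theta=M\Omega M^T$. The error $r_R-Mr_E$ has covariance $K$ and commutator matrix $2i(\Omega+\Theta)$. The uncertainty relation therefore gives $K-i(\Omega+\Theta)\succeq0$. Adding $I+i\Omega\succeq0$, we get
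\[
K+I-i\Theta\succeq0.
\]
Write this matrix as $NN^\dagger$, with $N$ square. Add a system $E'$ of $2n$ vacuum modes, with position and momentum vectors $q'$ and $p'$, and put
\[
\xi=(\operatorname{Re}N)q'-(\operatorname{Im}N)p'.
\]
Then $\langle\xi\xi^T\rangle=NN^\dagger$. Thus $\xi$ has covariance $K+I$ and commutator matrix $-2i\Theta$. It follows that the components of $Mr_E+\xi$ commute, and that $r_R-Mr_E-\xi$ has covariance $2K+I$.

The span of these components extends to a maximal commuting space of quadratures of $EE'$. After a Gaussian unitary on $EE'$, this is the space spanned by all the positions. Measure them, and call the outcome $w$. A pure state of $RBEE'$ is a square-integrable function of $w$ with values in the Hilbert space of $RB$. Hence, for every purified input, Gaussian or not, the conditional state $\psi^w_{RB}$ is pure and $\omega_{RB}=\int p(w)\psi^w_{RB}\,dw$.

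For the input $\tau_V$, the state $\psi^w$ is Gaussian and its covariance does not depend on $w$. The value of $Mr_E+\xi$ is a linear function of $w$, so the covariance of $\psi^w_R$ is at most $2K+I$. Therefore
\begin{equation}
\label{eq_pure}
H(\psi_B^w)=H(\psi_R^w)\leq\sum_jh(2\kappa_j+1)=U(V).
\end{equation}

For this input the mean of $\psi_B^w$ is $\Gamma w$ for some matrix $\Gamma$. Define $\mathcal M_V$ as follows: apply the dilation of $\mathcal N$, measure $w$, displace $B$ by $-\Gamma w$, and discard $w$. The output quadratures $r_B-\Gamma w$ are linear in those of $A$ and of vacuum modes, so $\mathcal M_V$ is a Gaussian channel. The state $\mathcal M_V(\tau_V)$ is $\psi^w_B$ with its mean removed, and \eqref{eq_pure} gives \eqref{eq_MV}.

For a general $\rho$, the state $\mathcal M_V(\rho)$ is the average of displaced versions of the states $\psi_B^w$. Concavity of entropy and (F2) give \eqref{eq_sq}.

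Finally, let $\rho$ satisfy \eqref{eq_energy}, and let $V\in\mathcal V$ be its covariance. Then $\mathcal M_V(\rho)$ has the same covariance as the Gaussian state $\mathcal M_V(\tau_V)$. Its entropy is thus at most $U(V)$, and (F2) completes the proof.
\end{IEEEproof}

\begin{rem}
The bound of~\cite{TGW} for the pure-loss channel mixes the environment with the vacuum. In Lemma~\ref{lem_upper} the added noise is instead matched to $K$. The uncertainty relation allows this whatever the size of the environment and whatever squeezing the channel contains.
\end{rem}

We now describe the scheme. Divide the modes in \eqref{eq_normal} into $R_1$, where $\kappa_j>e/2$, and the rest, $R_2$. Heterodyne $R_2$ in the purification of $\tau_V$. This leaves a pure Gaussian state of $R_1A$, in which $A$ has a covariance $V'\preceq V$ that does not depend on the outcome. The decomposition $V=V'+(V-V')$ is the counterpart of the power split in~\cite{KV}. The second part is a classical displacement, which we drop, and the first part carries the quantum information.

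\begin{lemma}
\label{lem_lower}
For every $V\in\mathcal V$, the state $\tau_{V'}$ satisfies \eqref{eq_energy}, and $Q\geq I_c(\tau_{V'})\geq L(V)$.
\end{lemma}
\begin{IEEEproof}
The constraint holds because $V'\preceq V$. The measurement on $R_2$ commutes with the channel. So the covariance of $R_1B$ is obtained from $W_{RB}$ by adding $I$ to the $R_2$ block and taking the Schur complement of that block.

Schur complements can be taken in either order, and $S=S_{R_1}\oplus S_{R_2}$. The covariance of $R_1$ conditioned on $B$ in the new state is therefore
\[
\big(S_{R_1}\oplus(S_{R_2}+I)\big)/R_2=S_{R_1}.
\]
By \eqref{eq_cond}, $I_c(\tau_{V'})=-H(R_1|B)\geq-\frac12\ln|\frac e2S_{R_1}|=L(V)$. Now apply (F1).
\end{IEEEproof}

\section{Explicit Capacity Bounds for the $(n,m)$ Channel}
\label{sec_main}
In this section we compare the two bounds and then remove the optimization over $V$. Each mode contributes $g(\kappa)-\ln^+(2\kappa/e)$ to $U-L$. This function increases for $\kappa\leq e/2$. It decreases afterwards, since $g'(\kappa)=\ln(1+1/\kappa)<1/\kappa$. Its maximum is $g(e/2)$, which is less than $2.32$ bits. Lemmas~\ref{lem_upper} and~\ref{lem_lower} thus give the main result.

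\begin{thm}
\label{thm_main}
For every $(n,m)$ Gaussian channel and every constraint \eqref{eq_energy}, each $C\in\{Q,P,Q_2,P_2\}$ satisfies
\[
\sup_{V\in\mathcal V}L(V)\leq C\leq\sup_{V\in\mathcal V}L(V)+n\,g(e/2),
\]
where $L$ is given by \eqref{eq_normal}--\eqref{eq_LU}. In particular, $P_2$ exceeds the best single-letter Gaussian coherent information by less than $2.32n$ bits.
\end{thm}

\begin{rem}
A gap linear in $n$ cannot be avoided by bounds common to the four capacities. With no energy constraint, $n$ pure-loss channels of transmissivity $1/2$ have $Q=0$ and $Q_2=n$ bits~\cite{WPG,PLOB}.
\end{rem}

Consider now an average of at most $(\nu-1)/2$ photons per mode, i.e., $G=I$ and $\mathcal E=2n\nu$. For the white input $V=\nu I$, equation \eqref{eq_S} becomes
\begin{equation}
\label{eq_white}
ZSZ=\nu I-(\nu^2-1)X^T(\nu XX^T+Y)^{-1}X.
\end{equation}
Conjugation by $Z$ preserves symplectic eigenvalues, because $Z\Omega Z=-\Omega$. If $Y\succ0$, define the signal-to-noise matrix $F=X^TY^{-1}X$. Then $X^T(\nu XX^T+Y)^{-1}X=F(I+\nu F)^{-1}$, and the $\kappa_j$ are the symplectic eigenvalues of
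\begin{equation}
\label{eq_F}
(ZSZ)^{-1}=(I+\nu F)(\nu I+F)^{-1}.
\end{equation}

To bound the loss from this choice of $V$, we use $\mathcal M=\mathcal M_{\nu I}$ for all inputs. Let $\rho$ have covariance $V\in\mathcal V$. The state $\tau_{V+\nu I}$ is an average of displaced copies of $\tau_{\nu I}$, and $\mathcal M$ maps these to displaced copies of $\mathcal M(\tau_{\nu I})$. The Holevo information of this ensemble cannot increase under $\mathcal M$. Hence
\begin{align*}
H(\mathcal M(\rho))&\leq H(\mathcal M(\tau_{V+\nu I}))\\
&\leq H(\mathcal M(\tau_{\nu I}))+H(\tau_{V+\nu I})-H(\tau_{\nu I})\\
&\leq U(\nu I)+n\big(h(2\nu)-h(\nu)\big).
\end{align*}
The first step uses the maximum entropy property and monotonicity in the covariance. The last uses $\tr(V+\nu I)\leq4n\nu$ and the fact that the thermal state has the largest entropy for a given photon number. By \eqref{eq_h}, $h(2\nu)-h(\nu)$ decreases in $\nu$, so it is at most $h(2)=g(1/2)$. With \eqref{eq_sq} and (F2), this proves the following.

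\begin{cor}
\label{cor_white}
Under the photon-number constraint,
\[
L(\nu I)\leq C\leq U(\nu I)+n\,g(1/2).
\]
These bounds are given in closed form by \eqref{eq_white} or \eqref{eq_F}, and they differ by less than $3.7n$ bits.
\end{cor}

\begin{ex}
\label{ex1}
Consider the $(2,1)$ channel that applies a two-mode squeezer and discards one mode. Here $X=[\cosh t\,I_2,\ \sinh t\,Z]$ and $Y=0$. Put $\mu=\cosh2t$. The white thermal input has zero coherent information, since $B$ and $E$ are in the same state. Every energy-independent upper bound is infinite, since the sender can undo the squeezer.

By \eqref{eq_white}, $(ZSZ)^{-1}$ equals $\nu$ on the row space of $X$ and $1/\nu$ on its orthogonal complement. So $\kappa_1\kappa_2=1$. We have $XX^T=\mu I$ and $X\Omega X^T=\Omega$, and $\Omega$ is orthogonal. Hence, with respect to these two subspaces, each diagonal block of $\Omega$ has squared Frobenius norm $2/\mu^2$, and each off-diagonal block has $2-2/\mu^2$. Therefore
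\[
\kappa_1^2+\kappa_2^2=\tfrac12\tr(\Omega^TS^{-1}\Omega S^{-1})=2+\frac{(\nu-1/\nu)^2}{\mu^2}.
\]
If the squeezing scales as $\mu=\nu^\alpha$ with $\alpha\geq0$, Corollary~\ref{cor_white} gives $C=\max\{1-\alpha,0\}\ln\nu+O(1)$ for all four capacities.
\end{ex}

\subsection{Channels with No Energy Constraint}
\label{sec_free}
In this subsection the constraint is removed. A smaller gap then follows from (F3). As in the single-mode calculations of~\cite{PLOB}, we compare $\omega$ with a separable Gaussian state.

\begin{lemma}
\label{lem_ER}
Every Gaussian state $\omega_{RB}$, with $\kappa_j$ as in \eqref{eq_normal}, satisfies
\begin{align}
E_R(\omega)&\leq\textstyle\sum_j\ln(1+2\kappa_j),\label{eq_ER1}\\
E_R(\omega)&\leq-H(R|B)_\omega+\textstyle\sum_j\kappa_j^{-1}.\label{eq_ER2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Use the coordinates \eqref{eq_normal}. Let $\omega_t$ be the Gaussian state obtained by adding $tI$ to the $R$ block of the covariance. The state $\omega_2$ results from heterodyning $R$ and preparing the observed coherent state, so it is separable.

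Assume first that $W_{RB}+i\Omega\succ0$. Then $-\ln\omega_2$ is a quadratic polynomial in the quadratures, and $-\tr(\omega_t\ln\omega_2)$ is affine in $t$. It is at least $\phi(t)=H(\omega_t)$, with equality at $t=2$, so it is the tangent to $\phi$ there. Thus
\[
D(\omega\|\omega_2)=\phi(2)-2\phi'(2)-\phi(0).
\]
In $\omega_t$ the matrix $S_\lambda$ becomes $S_\lambda+tI$, and the state of $B$ is unchanged. So \eqref{eq_cond} gives
\begin{gather*}
D(\omega\|\omega_2)=\frac14\int_{-1}^1\tr\zeta(S_\lambda)\,d\lambda,\\
\zeta(x)=\ln\Big(1+\frac2x\Big)-\frac2{x+2}.
\end{gather*}

The function $\zeta$ is decreasing, and $\int_0^1\zeta(us)\,du=\ln(1+2/s)$. The first part of \eqref{eq_order} therefore gives
\[
D(\omega\|\omega_2)\leq\tfrac12\ln|I+2S^{-1}|.
\]
Also, $\zeta(x)+\ln\frac{ex}2=\ln(1+\frac x2)+\frac x{x+2}\leq x$. With \eqref{eq_cond} and the second part of \eqref{eq_order}, this gives
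\[
D(\omega\|\omega_2)+H(R|B)_\omega\leq\frac14\int_{-1}^1\tr S_\lambda\,d\lambda\leq\tfrac12\tr S.
\]

These two estimates do not require $S$ to be diagonal. In the general case, apply them to $W_{RB}+\epsilon I$ and let $\epsilon\to0$, using the lower semicontinuity of relative entropy. In the coordinates \eqref{eq_normal} they give \eqref{eq_ER1} and \eqref{eq_ER2}.
\end{IEEEproof}

Apply Lemmas~\ref{lem_lower} and~\ref{lem_ER} with $V=\nu I$, and use (F3). The difference $\ln(1+2\kappa)-\ln^+(2\kappa/e)$ is largest at $\kappa=e/2$. There it equals $\ln(1+e)$, which is less than $1.9$ bits. Moreover, the matrix \eqref{eq_F} tends to $F$ as $\nu\to\infty$, and symplectic eigenvalues are continuous. We obtain the following result.

\begin{thm}
\label{thm_free}
With no energy constraint, every $(n,m)$ Gaussian channel satisfies
\begin{equation}
\label{eq_free}
\sup_\nu L(\nu I)\leq C\leq\sup_\nu L(\nu I)+n\ln(1+e).
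\end{equation}
If $Y\succ0$ and $f_1,\dots,f_n$ are the symplectic eigenvalues of $X^TY^{-1}X$, then
\[
\sum_{j=1}^n\ln^+\frac{2f_j}e\leq C\leq\sum_{j=1}^n\ln(1+2f_j).
\]
If in addition all the $f_j$ are positive, then
\begin{equation}
\label{eq_low}
0\leq C-\sup_\nu I_c(\tau_{\nu I})\leq\sum_{j=1}^n\frac1{f_j}.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq_low}, thermal inputs attain all four capacities in the limit $\sum_j1/f_j\to0$. The remainder is sharp to first order. A pure-loss channel of transmissivity $\eta>1/2$ has $f=\eta/(1-\eta)$, $Q=\ln f$ and $Q_2=\ln(1+f)$~\cite{WPG,PLOB}.
\end{rem}

By \eqref{eq_white}, $L(\nu I)$ is additive over tensor products of channels. Hence \eqref{eq_free} also limits nonadditivity, including the superactivation found in~\cite{SSY}.

\begin{cor}
With no energy constraint, Gaussian channels $\mathcal N_1,\dots,\mathcal N_k$ with $n$ input modes in total satisfy
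\[
P_2(\mathcal N_1\otimes\cdots\otimes\mathcal N_k)\leq\sum_{i=1}^kQ(\mathcal N_i)+n\ln(1+e).
\]
\end{cor}

\subsection{Entanglement of Gaussian States}
\label{sec_states}
The two measurements of Section~\ref{sec_approx} are defined for any pure Gaussian state of $RBE$. They therefore apply to any bipartite Gaussian state $\omega_{RB}$. Let $E_D^\to$ be its distillable entanglement with one-way communication from $R$ to $B$, and let $E_C$ be its entanglement cost.

The holder of $R$ can heterodyne $R_2$ and announce the outcome, and both parties can then remove the resulting displacements. By the proof of Lemma~\ref{lem_lower}, this turns each copy into the same Gaussian state, with $-H(R_1|B)\geq\sum_j\ln^+(2\kappa_j/e)$. The hashing inequality~\cite{DW}, which extends to bosonic states of finite energy~\cite{PLOB}, states that the rate $-H(R_1|B)$ can be distilled with one-way communication.

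For states with finite local entropy, $E_C$ is at most the average entanglement entropy of any decomposition into pure states~\cite{YKHL,Sh}. Using the decomposition in \eqref{eq_pure}, we get the last result.

\begin{thm}
Every Gaussian state $\omega_{RB}$ in which $R$ has $n$ modes satisfies
\[
E_D^\to\geq\sum_{j=1}^n\ln^+\frac{2\kappa_j}e,\qquad E_C\leq\sum_{j=1}^ng(\kappa_j).
\]
Hence $E_C-E_D^\to$ is less than $2.32n$ ebits, whatever the energy of the state and the number of modes of $B$.
\end{thm}

\section{Conclusion}
The quantum, private and two-way capacities of all bosonic Gaussian channels have been determined to within a constant per input mode. As in the classical interference channel, one conditional covariance matrix gives both the scheme and the converse. Regularization, non-Gaussian inputs and public communication can change the rate by only a bounded amount per mode. The exact capacities remain open, even for the single-mode thermal channel. The largest possible value of $(P_2-Q)/n$ with no energy constraint lies between $1$ and $1.9$ bits, and finding it is another open problem.

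\end{document}
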